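\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introlemma}{Lemma \ref{key}}
\newtheorem*{introtheorem}{Theorem \ref{lr}}

\begin{document}

\title[A short proof of Kogan's rule]
{A short proof of Kogan's Littlewood-Richardson rule for rc-graphs.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By following the insertion algorithm of Bergeron and Billey through one
row of an rc-graph at a time, we give a short bijective proof of Kogan's
rule for the product of a Schubert polynomial and a Schur polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The rc-graphs of Fomin and Kirillov \cite{fk} are diagrams of strands
which index the monomials of Schubert polynomials. Bergeron and Billey
\cite{bb} extended Schensted insertion to these diagrams in order to
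prove Monk's rule. Kogan \cite{k1} then showed that inserting a whole
Young tableau gives a Littlewood-Richardson rule for a large family of
Schubert polynomials. In this paper we give a simpler proof of his
theorem.

We keep the conventions of \cite{k1}, which are recalled in Section 2.
Fix $n\geq 1$. Permutations act on the integers $\leq n$ and move finitely
many of them. An rc-graph $R$ has a permutation $w_R$ and a monomial
$x^R$, and a Young tableau $Y$ with entries in $\{1,\dots,n\}$ has a shape
$\mu(Y)$ and a monomial $x^Y$. The Schubert and Schur polynomials are
$$
S_w=\sum_{w_R=w}x^R,\qquad S_\mu=\sum_{\mu(Y)=\mu}x^Y.
$$
(The first formula agrees with the usual definition by \cite{bjs},
\cite{fs}.) The $S_w$ form a basis of $\mathbb Z[x_n,x_{n-1},\dots]$, see
\cite{m}, and this is the only result we use without proof. It allows us
to define the numbers $c^u_{w,\mu}$ by
$$
S_wS_\mu=\sum_u c^u_{w,\mu}S_u.
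$$
Call $w$ {\it admissible} if $w(i)>w(i-1)$ for all $i\leq 0$, and call $R$
admissible if $w_R$ is.

Inserting a number $k$ into an admissible rc-graph $R$ gives an rc-graph
$R\leftarrow k$. Its permutation is $w_R$ multiplied on the right by the
transposition of some $a>0$ and some $-d\leq 0$. We call $d$ the
{\it label} of the insertion. If $Y$ is any filling of a Young diagram by
numbers from $\{1,\dots,n\}$, we obtain $R\leftarrow Y$ by inserting its
entries in reading order. Replacing every entry by the label of its
insertion gives a new filling $Q(R,Y)$. A filling is {\it row-strict} if
it increases strictly along rows and weakly down columns. Our proof rests
on the following fact.

\begin{introlemma}
Let $R$ be an admissible rc-graph. A filling $Y$ is a Young tableau if and
only if $Q(R,Y)$ is row-strict.
\end{introlemma}

Thus the chain of permutations traced by the insertion decides whether
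$Y$ was a Young tableau. Since insertion can be undone along any such
chain, Kogan's theorem follows at once.

\begin{introtheorem}[Kogan \cite{k1}]
Let $w$ be an admissible permutation, $\mu$ a partition, and $U$ any
rc-graph, with permutation $u$. There are exactly $c^u_{w,\mu}$ pairs
$(R,Y)$ in which $R$ is an rc-graph with $w_R=w$, $Y$ is a Young tableau
of shape $\mu$, and $R\leftarrow Y=U$.
\end{introtheorem}

The proof in \cite{k1} uses a bumping lemma for insertion paths, a Pieri
rule, Knuth's theorem on equivalence of words, the Jacobi-Trudi identity,
and the invariance of insertion under Knuth moves, which requires a case
analysis of three interacting paths. We need none of these. We read off
from the algorithm how a single insertion changes a single row
(Lemma \ref{gaps}). An elementary statement about two fillings of a Young
diagram (Lemma \ref{fillings}) then gives both directions of
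Lemma \ref{key}.

\begin{remark}{\rm
The closest earlier work is Kogan's second paper \cite{k2}. The plan of
working row by row and recording the insertion by a tableau of
transpositions appears there, and the count of chains in our Section 4 is
a variant of its Theorem 2.4, with different labels. That paper uses a
more elaborate algorithm, which also handles hooks, together with a
separate inverse algorithm whose correctness is stated without proof. Our
contribution is the argument by Lemmas \ref{gaps} and \ref{fillings}. For
ordinary Schensted insertion, Lemma \ref{key} is a form of a classical
fact (see \cite{wh}, \cite{z}, \cite{rw}), and the idea of describing an
insertion by invertible local rules is Fomin's \cite{fo}.

Other rules for the same coefficients have been derived from the
transition formula \cite{ky}, from plactic relations on chains \cite{l},
from bumpless pipe dreams \cite{h}, \cite{hp}, and from puzzles \cite{kz}.
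They count other objects, whereas Theorem \ref{lr} counts each fiber of
the map $(R,Y)\mapsto R\leftarrow Y$.}
\end{remark}

Section 2 encodes the rows of an rc-graph by sequences cut into blocks.
Section 3 writes the insertion algorithm in this language and inverts it.
Section 4 deduces Theorem \ref{lr} from Lemma \ref{key}, which is proved
in Section 5.

\section{RC-graphs, layers and tableaux.}

Consider the places $(i,k)$ with $i,k\leq n$, where $i$ is the column and
$k$ is the row. Column $n$ is leftmost and row $n$ is on top. Given a
finite set $R$ of places, draw a crossing at each place of $R$. At every
other place draw two arcs, joining the left side to the top and the bottom
to the right side. The strand which enters row $a$ from the left is called
strand $a$, and $w_R(a)$ is the column in which it leaves row $n$. The set
$R$ is an {\it rc-graph} if any two strands cross at most once, and
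$x^R=\prod_{(i,k)\in R}x_k$.

Strands $a>b$ of an rc-graph cross exactly when $w_R(a)<w_R(b)$. So $R$ is
admissible exactly when no two nonpositive strands cross. In that case the
rows $k\leq 0$, which only nonpositive strands visit, contain no
crossings.

We call the nonpositive integers {\it holes} and write $\bar d=-d$. For
$0\leq m\leq n$, {\it line $m$} is the upper edge of row $m$, and
$\pi_m(R)$ is the sequence of strands which meet it, from left to right.
This is a rearrangement of $m,m-1,m-2,\dots$ in finitely many positions.
Such a rearrangement is a {\it state} if its holes appear in the order
$\bar0,\bar1,\bar2,\dots$. If $R$ is admissible, then every $\pi_m(R)$ is
a state, and $\pi_0(R)=\bar0\,\bar1\,\bar2\cdots$. The top sequence is
$\pi_n(R)=\pi(w_R)$, where $\pi(w)=w^{-1}(n),w^{-1}(n-1),\dots$.

Let $\ell(\pi)$ be the number of pairs of letters of $\pi$ in which the
smaller letter comes first. Exchanging a letter with a smaller letter to
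its right raises $\ell$ by $1+2r$, where $r$ counts the letters lying
between the two both in position and in value. A {\it jump}
$\pi\to\pi'$ with {\it label} $d$ exchanges, in a state $\pi$, a positive
letter $a$ with a hole $\bar d$ to its right, and raises $\ell$ by exactly
one. The holes to the left of $\bar d$ are greater than $\bar d$, so the
jumps are the moves
\begin{equation}\label{jump}
\cdots a\,C\,\bar d\cdots\ \to\ \cdots\bar d\,C\,a\cdots,
\qquad\text{all letters of $C$ greater than $a$.}
\end{equation}
Here and below $C,D,E$ stand for strings of letters, possibly empty. In
particular $\pi'$ is a state. For $j\geq1$, let {\it gap $j$} of a state
be the number of letters between $\overline{j-1}$ and $\bar j$. By
(\ref{jump}),
\begin{equation}\label{gap}
\begin{gathered}
\text{a jump with label $j-1$ increases gap $j$, a jump with label $j$}\\
\text{decreases it, and all other jumps leave it unchanged.}
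\end{gathered}
\end{equation}

Next we encode row $m\geq1$. Let $\pi=\pi_{m-1}(R)$, so that the strands
entering the row form the sequence $m\pi$. Cut this sequence after its
$q$-th letter whenever the $q$-th place of the row, counted from the left,
is not a crossing. This divides $m\pi$ into {\it blocks}, almost all of
one letter. The first letter of a block is its {\it head}. The head runs
horizontally across the other strands of its block, so $\tau=\pi_m(R)$ is
obtained by moving every head to the end of its block. We call $\pi$ the
{\it bottom} and $\tau$ the {\it top} of the cutting. For example,
$(3\,2)(\bar0)(1\,\bar1)(\bar2)\cdots$ has bottom
$2\,\bar0\,1\,\bar1\,\bar2\cdots$ and top
$2\,3\,\bar0\,\bar1\,1\,\bar2\cdots$.

Each crossing exchanges two adjacent letters, so a cutting with $p$
crossings satisfies
\begin{equation}\label{length}
\ell(\tau)\leq\ell(\pi)+p,
\end{equation}
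with equality exactly when every head is the largest letter of its block.
A {\it layer} is a cutting for which equality holds and whose top is a
state. In a layer, a letter which precedes a larger one at the bottom still
precedes it at the top. Hence the bottom is also a state. Moreover, a block
headed by a hole has no other letter, since that letter would be a smaller
hole and would precede the head at the top.

Of two strands, the larger one is horizontal at their first crossing, and
the smaller one would be horizontal at a second crossing. Therefore an
admissible rc-graph is the same thing as a stack of layers, one for each
of the rows $1,\dots,n$, in which the top of each layer is the bottom of
the next.

Finally, let $\mu$ be a partition of $N$. We draw its Young diagram with
the longest row on top, and number the boxes $1,\dots,N$ in {\it reading
order}: the rows are taken from bottom to top, and each is read from left
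to right. A filling of $\mu$ is thus a sequence of $N$ integers. A
{\it Young tableau} is a filling by numbers from $\{1,\dots,n\}$ which
increases weakly along rows and strictly down columns. For
$Y=(y_1,\dots,y_N)$ we put $x^Y=x_{y_1}\cdots x_{y_N}$.

\section{The insertion algorithm, row by row.}

We first recall the algorithm of \cite{bb} in the form used in \cite{k1}.
An {\it open space} is a place without a crossing, entered by a positive
strand from the left and by a nonpositive strand from below. To insert
$k\in\{1,\dots,n\}$ into $R$, put a crossing in the rightmost open space
of row $k$. If the result is not an rc-graph, the two strands just crossed
also cross in a higher row. Remove that higher crossing, put a crossing in
the nearest open space to its left, and repeat. The rc-graph at which the
process stops is $R\leftarrow k$. Only row $k$ gains a crossing, so
$x^{R\leftarrow k}=x^Rx_k$.

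We will see that the algorithm is made of three rules for changing a
layer. The {\it input} of a rule is a layer, with bottom $\pi$ and top
$\tau$, either alone or together with a jump $\pi\to\pi'$ exchanging $a$
and $\bar d$. The {\it output} is a new layer together with a jump
$\tau\to\tau'$ to its top. The new bottom is $\pi$ if there is no input
jump, and $\pi'$ otherwise. Note that the first block of a layer always
has a positive head.

\smallskip
{\bf Start.} {\it There is no input jump.} Let $(b\,D)$ be the last block
with a positive head. All later blocks are single holes, and we make the
change
\begin{equation}\label{start}
(b\,D)(\bar e)(\overline{e+1})\cdots\ \mapsto\
(b\,D\,\bar e)(\overline{e+1})\cdots.
\end{equation}

{\bf Bump.} {\it The strands $a$ and $\bar d$ cross in the layer.} Then
$a$ heads the block containing $\bar d$. A letter between them would be
smaller than the head $a$, which (\ref{jump}) forbids, so this block is
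$(a\,\bar d\,E)$. It is not the first block, because $a$ is a letter of
$\pi$. Let $(b\,D)$ be the nearest block to its left with a positive head.
The blocks in between are single holes $\bar e,\dots,\overline{d-1}$, for
some $e\leq d$. We make the change
\begin{equation}\label{bump}
(b\,D)(\bar e)\cdots(\overline{d-1})(a\,\bar d\,E)\ \mapsto\
(b\,D\,\bar e)(\overline{e+1})\cdots(\bar d)(a\,E).
\end{equation}
For $e=d$ this means $(b\,D)(a\,\bar d\,E)\mapsto(b\,D\,\bar d)(a\,E)$.

\smallskip
{\bf Pass.} {\it The strands $a$ and $\bar d$ do not cross in the layer.}
We exchange these two letters and keep all cuts in their positions.

\smallskip
In (\ref{start}) and (\ref{bump}) every new head is the largest letter of
its block, and the top changes by $b\,\bar e\to\bar e\,b$. So the output is
a layer and a jump with label $e$. In a pass through a layer with $p$
crossings, $a$ still precedes $\bar d$ in $\tau$, so
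$$
\ell(\tau')\geq\ell(\tau)+1=\ell(\pi')+p.
$$
By (\ref{length}) this is an equality. So the output is a layer and a jump
with label $d$.

The bijection in the next lemma is due to Bergeron and Billey \cite{bb}.
We include a proof for completeness.

\begin{lemma}\label{monk}
Let $R$ be admissible. Then $R\leftarrow k$ is obtained by a start in row
$k$, followed by a bump or a pass in each of the rows $k+1,\dots,n$, the
output jump of each row being the input jump of the next. The map
$$
(R,k)\ \mapsto\ \bigl(R\leftarrow k,\ \ \pi_n(R)\to\pi_n(R\leftarrow k)\bigr)
$$
is a bijection onto the set of pairs consisting of an admissible rc-graph
$U$ and a jump ending at $\pi_n(U)$.
\end{lemma}

\begin{proof}
The two strands at a cut are the heads of the adjacent blocks. So an open
space is a cut with a positive head in the block on its left and a hole
heading the block on its right, and the first step of the algorithm is
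(\ref{start}). A new crossing of $a$ and $\bar d$ exchanges these two
letters in all higher rows. In the rows where they do not cross, this is a
pass. If they never cross again, we have a stack of layers and the
algorithm stops. Otherwise we reach a block $(a\,\bar d\,E)$ which has
become $(\bar d\,a\,E)$. Removing the second crossing splits it into
$(\bar d)(a\,E)$ and restores the letters in the higher rows. The nearest
open space to the left is the cut after $(b\,D)$, and filling it gives
(\ref{bump}). Repeating this argument proves the first claim.

We now show that any layer, with bottom $\pi'$ and top $\tau'$, together
with any jump $\tau\to\tau'$, is the output of exactly one input. Let the
jump exchange $b>0$ and $\bar e$, and let the layer have $p$ crossings.

If $b$ and $\bar e$ do not cross in the layer, the rule can only have been
a pass. The hole $\bar e$ precedes $b$ in the cutting, as it does in
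$\tau'$, so both are letters of $\pi'$. Exchanging them gives a cutting
with top $\tau$, whose bottom $\pi$ satisfies
$\ell(\pi)\leq\ell(\pi')-1=\ell(\tau)-p$. By (\ref{length}) this is an
equality. So this cutting is a layer and $\pi\to\pi'$ is a jump, and they
form the required input.

If $b$ and $\bar e$ cross, the rule can only have been a start or a bump.
Now $b$ heads the block containing $\bar e$. A letter after $\bar e$ in
this block would be smaller than $b$ and would lie between $\bar e$ and
$b$ in $\tau'$, which (\ref{jump}) forbids. So the block is
$(b\,D\,\bar e)$. If no later block has a positive head, the layer has the
form of the right side of (\ref{start}). Otherwise it has the form of the
right side of (\ref{bump}), with $(a\,E)$ the next such block. The left
side gives the required input, with the jump $a\,\bar d\to\bar d\,a$ in
the second case.

Given $U$ and a jump ending at $\pi_n(U)$, we can therefore undo the rules
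in rows $n,n-1,\dots$ in exactly one way, until we undo a start. This
happens in row $1$ at the latest, since $\pi_0(U)$ has no positive letter
and so no jump ends at it. The result is the unique preimage $(R,k)$.
\end{proof}

Thus the insertion of $k$ makes one jump on each line $m\geq k$ and leaves
the lower lines unchanged. The label of the insertion, as defined in the
Introduction, is the label of its jump on line $n$.

\begin{lemma}\label{gaps}
Suppose that an insertion makes a jump with label $e$ on line $m$. Let $d$
be the label of its jump on line $m-1$, or $d=\infty$ if it starts in row
$m$. Then $e\leq d$, and for every integer $j$ with $e<j\leq d$:
\begin{itemize}
\item[(a)] gap $j$ of line $m-1$ is zero after the insertion;
\item[(b)] gap $j$ of line $m$ is zero before the insertion.
\end{itemize}
\end{lemma}

\begin{proof}
For a pass $e=d$. In (\ref{bump}) the holes $\bar e,\dots,\bar d$ are
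consecutive letters both in the bottom of the right side and in the top of
the left side. In (\ref{start}) the same is true of
$\bar e,\overline{e+1},\dots$.
\end{proof}

For example, let $n=3$ and $R=\{(3,1),(3,3),(0,3)\}$, and insert the Young
tableau $Y=(2,1,2)$ of shape $(2,1)$. Here are the layers in rows $3,2,1$,
with the blocks $(\bar3)(\bar4)\cdots$ omitted.
$$
\begin{array}{l|l|l|l}
R & R\leftarrow 2 & R\leftarrow 21 & R\leftarrow 212\\ \hline
\rule{0pt}{12pt}
(3\,2)(\bar0)(1\,\bar1)(\bar2) & (3\,2\,\bar0)(\bar1)(1)(\bar2) &
(3\,\bar0\,2)(\bar1)(1)(\bar2) & (3\,\bar0\,2)(\bar1)(\bar2)(1)\\
(2)(\bar0)(1)(\bar1)(\bar2) & (2)(\bar0)(1\,\bar1)(\bar2) &
(2\,\bar0)(\bar1)(1)(\bar2) & (2\,\bar0)(\bar1)(1\,\bar2)\\
(1\,\bar0)(\bar1)(\bar2) & (1\,\bar0)(\bar1)(\bar2) &
(1\,\bar0\,\bar1)(\bar2) & (1\,\bar0\,\bar1)(\bar2)
\end{array}
$$
The labels are $(1,0,2)$ on line $2$ and $Q(R,Y)=(0,0,2)$ on line $3$.
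Both are row-strict fillings of $(2,1)$.

\section{The Littlewood-Richardson rule.}

\begin{theorem}[Kogan \cite{k1}]\label{lr}
Let $w$ be an admissible permutation, $\mu$ a partition, and $U$ any
rc-graph, with permutation $u$. There are exactly $c^u_{w,\mu}$ pairs
$(R,Y)$ in which $R$ is an rc-graph with $w_R=w$, $Y$ is a Young tableau
of shape $\mu$, and $R\leftarrow Y=U$.
\end{theorem}

We deduce the theorem from the following lemma, whose proof occupies
Section~5. Recall that $Y$ may be any filling of $\mu$ by numbers from
$\{1,\dots,n\}$.

\begin{lemma}\label{key}
Let $R$ be an admissible rc-graph. A filling $Y$ is a Young tableau if and
only if $Q(R,Y)$ is row-strict.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{lr}]
Let $\mu$ have $N$ boxes. Let $L(u)$ be the number of chains of $N$ jumps
from $\pi(w)$ to $\pi(u)$ whose sequence of labels is a row-strict filling
of $\mu$. We claim that the number of pairs in the theorem is $L(u)$.

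If $u$ is not admissible, both numbers are zero, since insertions and
jumps preserve admissibility. Otherwise apply Lemma \ref{monk} $N$ times.
It matches the pairs $(R,Y)$ such that $w_R=w$ and $R\leftarrow Y=U$,
where $Y$ is any filling of $\mu$ by numbers from $\{1,\dots,n\}$, with
the chains of $N$ jumps from $\pi(w)$ to $\pi(u)$. The labels of the chain
form $Q(R,Y)$, so the claim follows from Lemma \ref{key}.

In particular, the number of pairs depends on $U$ only through $u$. Since
$x^{R\leftarrow Y}=x^Rx^Y$, summing over all $U$ gives
$$
S_wS_\mu=\sum_U L(w_U)\,x^U=\sum_u L(u)\,S_u.
$$
The $S_u$ are linearly independent, so $L(u)=c^u_{w,\mu}$.
\end{proof}

\section{Proof of Lemma \ref{key}.}

We will compare the labels on two consecutive lines by means of the
following lemma, which involves no rc-graphs.

\begin{lemma}\label{fillings}
Let $d=(d_1,\dots,d_N)$ and $e=(e_1,\dots,e_N)$ be fillings of $\mu$ by
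integers, with $e_t\leq d_t$ for all $t$. Assume that for all $s<t$:
\begin{itemize}
\item[(i)] if $e_s<d_t\leq d_s$, then $d_r=d_t-1$ for some $r$ with
$s<r<t$;
\item[(ii)] if $e_t\leq e_s<d_t$, then $e_r=e_s+1$ for some $r$ with
$s<r<t$.
\end{itemize}
Then $d$ is row-strict if and only if $e$ is row-strict.
\end{lemma}

\begin{proof}
For $t=s+1$ there is no room for $r$, so the premises of (i) and (ii) are
false. Hence each of the inequalities $d_{s+1}\leq d_s$ and
$e_{s+1}\leq e_s$ implies $d_{s+1}\leq e_s$, which in turn implies both of
them. So the rows of $d$ increase strictly if and only if those of $e$ do,
and we may assume that both do.

Call $(s,t)$ a {\it vertical pair} if box $t$ is directly above box $s$.
Then $s<t$, and the boxes $r$ with $s<r<t$ are those to the right of $s$
in its row and those to the left of $t$ in its row. Call the pair
{\it bad} if $e_s<d_t$. If no pair is bad, then
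$e_t\leq d_t\leq e_s\leq d_s$ for every vertical pair, and both fillings
are row-strict. It remains to show that there is no bad pair if one of the
fillings is row-strict.

Suppose $d$ is row-strict, and let $(s,t)$ be a leftmost bad pair. Then
(i) provides a box $r$. It is not to the right of $s$, because
$d_r<d_t\leq d_s$, so it is to the left of $t$. Hence $(s-1,t-1)$ is a
vertical pair, and
$$
e_{s-1}<e_s\leq d_t-1=d_r\leq d_{t-1}.
$$
This pair is bad and lies further left, a contradiction.

Suppose $e$ is row-strict, and let $(s,t)$ be a rightmost bad pair. Then
(ii) provides a box $r$. It is not to the left of $t$, because
$e_r>e_s\geq e_t$, so it is to the right of $s$. Hence $(s+1,t+1)$ is a
vertical pair, and
$$
e_{s+1}\leq e_r=e_s+1\leq d_t<d_{t+1}.
$$
This pair is bad and lies further right, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Insert $Y=(y_1,\dots,y_N)$ into $R$. Choose an integer $M$ larger than $N$
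and than the labels of all the jumps that occur. For $0\leq m\leq n$
define a filling $Q^m$ of $\mu$ by
$$
Q^m_t=\begin{cases}
\text{the label of the jump made by insertion $t$ on line $m$}
&\text{if } y_t\leq m,\\
My_t+t&\text{if } y_t>m.
\end{cases}
$$
Then $Q^n=Q(R,Y)$. For $s<t$ we have $Q^0_s<Q^0_t$ exactly when
$y_s\leq y_t$, so $Q^0$ is row-strict if and only if $Y$ is a Young
tableau. It is therefore enough to check that Lemma \ref{fillings} applies
to $d=Q^{m-1}$ and $e=Q^m$, for $1\leq m\leq n$. By the definition and
Lemma \ref{gaps},
$$
\begin{array}{ll}
e_t\leq d_t<M &\text{if } y_t<m,\\
e_t<d_t=Mm+t &\text{if } y_t=m,\\
e_t=d_t>M(m+1) &\text{if } y_t>m.
\end{array}
$$
In particular $e_t\leq d_t$ for all $t$. Now let $s<t$.

(i) Suppose $e_s<d_t\leq d_s$. Since $e_s<d_s$, we have $y_s\leq m$. Then
$d_t\leq d_s<Mm+t$, so $y_t<m$, and insertion $t$ makes a jump with label
$j=d_t$ on line $m-1$. Gap $j$ of this line is zero after insertion $s$,
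by Lemma \ref{gaps}(a), and yet insertion $t$ decreases it, by
(\ref{gap}). So some insertion $r$ with $s<r<t$ increases it, and
$d_r=j-1$ by (\ref{gap}).

(ii) Suppose $e_t\leq e_s<d_t$. Since $e_t<d_t$, we have $y_t\leq m$. Then
$e_s<d_t<M(m+1)$, so $y_s\leq m$, and insertion $s$ makes a jump with
label $e_s$ on line $m$. Put $j=e_s+1$. Gap $j$ of this line is positive
after insertion $s$, by (\ref{gap}), and yet it is zero before insertion
$t$, by Lemma \ref{gaps}(b). So some insertion $r$ with $s<r<t$ decreases
it, and $e_r=j$ by (\ref{gap}).
\end{proof}

\end{document}
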